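\documentclass[letterpaper,leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Wiedemann--Franz Law from Boltzmann Theory: Sharp Universal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the linearized Boltzmann equation for the electrons of a degenerate metal,
\[
\mathcal L[\phi_0]=v,\qquad \mathcal L[\phi_1]=xv,
\]
where $v$ is a component of the Fermi velocity and $x$ is the energy above the Fermi level in units of $k_BT$. Let $S$ be the thermopower and $L$ the Lorenz number, in units of $k_B/e$ and $(k_B/e)^2$. For impurity scattering, the Wiedemann--Franz law gives $L=L_0:=\pi^2/3$. For inelastic scattering, $L$ can be arbitrarily small, and it is usually expected to stay below $L_0$. We show that this expectation fails for exact solutions, and we find the bound that replaces it. For every Fermi surface and every combination of impurity, boson and binary electron--electron collisions,
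\[
L+S^2\le 3L_0,
\]
and the constant $3$ cannot be lowered. Without electron--electron collisions we prove
\[
|S|\le2,\qquad 0\le L\le\big(2-|S|\big)\Big(\frac{\pi^2}{2}+|S|\Big),
\]
and every interior point of this region is attained. The proof uses one convolution operator in energy. It turns each trial function for the heat current into a trial function for the charge current, whatever the collision rates are.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Wiedemann--Franz law \cite{FW,Som} states that the electronic heat conductivity $\kappa$ and the electrical conductivity $\sigma$ of a metal satisfy $\kappa/(\sigma T)=L_0(k_B/e)^2$ with $L_0=\pi^2/3$. It holds when the electrons scatter elastically \cite{CT}. Deviations from it are widely used to test the quasiparticle description of a metal \cite{MBH,TB}. For such a test one needs to know which deviations the Boltzmann equation itself allows.

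In the downward direction there is no restriction. Inelastic collisions at small angles relax the heat current and hardly affect the charge current, so the Lorenz number can be arbitrarily small \cite{Zim,LBD,LM}. The upward direction is less clear. For phonon scattering, the standard variational approximation always gives $L\le L_0$ (Remark \ref{rem:first}), and inelastic scattering is commonly described as lowering $L$. However, the variational method bounds both conductivities from below, so it proves nothing about their ratio. To our knowledge, no upper bound on $L$ has been established for general Fermi surfaces and inelastic collision rates. The same is true of the thermopower produced by inelastic collisions.

In this paper we settle both questions for the linearized Boltzmann equation in the degenerate approximation. The inequality $L\le L_0$ already fails for two Fermi points and one phonon frequency. The correct bound is $L\le 3L_0$, and it holds with electron--electron collisions included. When the scatterers are impurities and bosons, the thermopower is at most $2k_B/e\approx172\ \mu\mathrm{V/K}$ in absolute value. In that case we determine the set of possible pairs $(S,L)$ up to its boundary.

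The main difficulty is that the collision operator couples momentum and energy arbitrarily, and cannot be inverted explicitly. We use instead that a shift of the chemical potential maps equilibria to equilibria. As a result, every convolution in energy commutes with the change of a function across a collision. One particular convolution turns the heat current into the charge current. Its symbol is the Langevin function $\coth z-1/z$, and the constants $3$ and $2$ are read off from this function on the boundary of a strip.

We now describe the earlier work. The kinetic equation for electrons and phonons is due to Bloch \cite{Blo}, and its variational formulation to Kohler \cite{Koh}; see also \cite{Zim,All}. Prange and Kadanoff \cite{PK} obtained an equation of the same form at strong coupling. Jensen, Smith and Wilkins \cite{JSW} gave upper and lower bounds on the transport coefficients of a given collision operator. For isotropic Fermi liquids, the equation is solved by a Fourier transform in energy \cite{AK,SB}, a device that we also use. Exact Lorenz numbers of compensated metals were found in this way in \cite{LM,LMS}. Values above $L_0$ are known outside our setting, for Luttinger liquids \cite{GRSR,SIM} and for bipolar semiconductors \cite{TKN}. Scattering that is asymmetric between particles and holes is known to give thermopowers of order $k_B/e$ \cite{VP,GM}. Zahn \cite{Zah} proposed limits of this order by assuming a thermal broadening of the transport spectral function. We make no such assumption.

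\subsection{Formulation of the Problem}

The Fermi surface, with its band and spin labels, is a finite measure space $\Sigma$. Its measure $\mathrm dk$ is the density of states, and $v\in L^2(\Sigma)$ is the velocity in a fixed direction. A state is a pair $(k,x)\in\Sigma\times\R$. The distribution function is written as $f+w\phi$, where
\begin{equation}\label{w}
f(x):=\frac1{e^x+1},\qquad w(x):=-f'(x)=\frac1{2+e^x+e^{-x}}.
\end{equation}
Here $w$ is an even probability density with variance $\pi^2/3$. The unknown $\phi$ belongs to the real Hilbert space $\mathcal H:=L^2(\Sigma\times\R;\,w\ud k\ud x)$, with scalar product $\br{\cdot,\cdot}$.

A \emph{collision of order $m$} moves $m$ electrons from $(k_i,x_i)$ to $(k_i',x_i+\omega_i)$. Any net energy is supplied by a bath in equilibrium. Each electron contributes the Pauli factor
\begin{equation}\label{pauli}
f(x)\big(1-f(x+\omega)\big)=\frac{\omega}{1-e^{-\omega}}\,w_\omega(x),\qquad
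w_\omega(x):=\int_0^1w(x+s\omega)\ud s.
\end{equation}
In the degenerate approximation, the velocities and the density of states are evaluated at the Fermi level. The transition probabilities depend on the energies only through the transfers $\omega_i$. The quadratic form of the linearized collision operator $\mathcal L$ is then
\begin{equation}\label{D}
D[\phi]:=\sum_{m=1}^M\int\bigg\{\int_{\R^m}\Big|\sum_{i=1}^m\big(\phi(k_i',x_i+\omega_i)-\phi(k_i,x_i)\big)\Big|^2\prod_{i=1}^m w_{\omega_i}(x_i)\ud x_i\bigg\}\ud\nu_m(k,k',\omega).
\end{equation}
The nonnegative measure $\nu_m$ on $\Sigma^m\times\Sigma^m\times\R^m$ contains the matrix elements, momentum conservation, the Bose factors and the prefactors in \eqref{pauli}. We assume only that $\nu_m$ is $\sigma$-finite and gives no mass to $\{k_i\in Z\}$ or $\{k_i'\in Z\}$ when $Z\subset\Sigma$ is a null set. Thus $D:\mathcal H\to[0,\infty]$ is well defined. We call $(\Sigma,v,D)$ a \emph{model of order $M$}. The usual mechanisms are the following.
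\begin{itemize}
\item Impurities: $m=1$ and $\omega=0$.
\item Phonons, magnons or other bosons in equilibrium: $m=1$.
\item Electron--electron collisions, normal or umklapp, within or between bands: $m=2$ and $\omega_1+\omega_2=0$.
\end{itemize}

The transport coefficients are given by Kohler's principle. For $h\in\mathcal H$ set
\begin{equation}\label{Q}
Q[h]:=\sup_{\phi\in\mathcal H}\big\{2\br{h,\phi}-D[\phi]\big\}\in[0,\infty].
\end{equation}
This is the square of the norm dual to $D^{1/2}$, so it is a quadratic form on the subspace where it is finite. It equals $\br{h,\phi}$ whenever $\mathcal L[\phi]=h$. Define
\begin{equation}\label{K}
K_0:=Q[v],\qquad K_2:=Q[xv],\qquad K_1:=\tfrac14\big(Q[(x+1)v]-Q[(x-1)v]\big),
\end{equation}
the last one when the first two are finite. Then $\sigma=e^2K_0$ and $\kappa=k_B^2T(K_2-K_1^2/K_0)$. For $0<K_0<\infty$, the dimensionless thermopower and Lorenz number are
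\begin{equation}\label{SL}
S:=-\frac{K_1}{K_0},\qquad L:=\frac{K_2}{K_0}-S^2\ \ge0.
\end{equation}

\subsection{Notation and Convention}

We write $\E_\omega$ and $\Var_\omega$ for the mean and the variance under the probability density $w_\omega$, so that $\E_0$ refers to $w$. By \eqref{pauli},
\begin{equation}\label{mom}
\E_\omega[x]=-\frac\omega2,\qquad \Var_\omega[x]=\frac{\pi^2}3+\frac{\omega^2}{12},\qquad w_\omega(-x-\omega)=w_{-\omega}(-x)=w_\omega(x).
\end{equation}
The real spaces $X:=L^2(\R;w\ud x)$ and $Y:=L^2(\R;w^{-1}\mathrm dx)$ are dual under $\int\eta g\ud x$. Since $|w'|\le w$, translations are bounded on both, and $w_\omega$ is comparable to $w$ for each $\omega$. The Fourier transform is normalized by
\begin{equation}\label{FT}
\widehat g(z):=\int_\R g(x)e^{izx/\pi}\ud x,\qquad\text{so that}\qquad \widehat w(z)=\frac z{\sinh z}.
\end{equation}
Finally, we set
\begin{equation}
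\mathbb S:=\Big\{z\in\mathbb C:\ |\operatorname{Im}z|\le\frac\pi2\Big\},\qquad \Lambda(z):=\coth z-\frac1z,\qquad \beta:=\frac{\pi^2}4-1.
\end{equation}

\subsection{Main Theorems}

\begin{theorem}\label{thm:bound}
Every model of order $M\le2$ satisfies $K_2\le\pi^2K_0$. In particular, if $0<K_0<\infty$, then
\begin{equation}
L+S^2\le3L_0.
\end{equation}
Every model of order $M\ge3$ satisfies $K_2\le(M+1)L_0K_0$.
\end{theorem}

\begin{theorem}\label{thm:range}
Every model of order $1$ with $0<K_0<\infty$ satisfies
\begin{equation}\label{range}
|S|\le2,\qquad 0\le L\le\big(2-|S|\big)\Big(\frac{\pi^2}2+|S|\Big).
\end{equation}
Conversely, every pair $(S,L)$ for which these inequalities are strict is attained by a model of order $1$ with finite $\nu_1$ and bounded energy transfers.
\end{theorem}

The last theorem shows that $L_0$ is exceeded in the simplest geometry, and that the growth in $M$ in Theorem \ref{thm:bound} is necessary.

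\begin{theorem}\label{thm:two}
Let $\Sigma$ consist of two Fermi points with opposite velocities. There are models on $\Sigma$ with $S=0$ and with $L$ arbitrarily close to
\begin{enumerate}
\item[(a)] $3L_0$, using impurities and bosons of a single frequency;
\item[(b)] $\frac53L_0$, using impurities and electron--electron collisions with energy-independent transition probabilities;
\item[(c)] $ML_0$, using collisions of order at most $M$, for any $M\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:first}
The standard approximation \cite{Zim} restricts \eqref{Q} to $\phi=u(k)$ for $K_0$ and to $\phi=xu(k)$ for $K_2$. For $M=1$, writing $u=u(k)$ and $u'=u(k')$, we get from \eqref{mom}
\[
\E_\omega\big[\big((x+\omega)u'-xu\big)^2\big]=\Big(\frac{\pi^2}3+\frac{\omega^2}{12}\Big)(u'-u)^2+\frac{\omega^2}4(u'+u)^2.
\]
Hence $D[xu]\ge L_0D[u]$, and the approximate coefficients satisfy $K_2\le L_0K_0$. By Theorem \ref{thm:two}(a), this is a property of the trial functions and not of the equation.
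\end{remark}

\section{Analysis of the Collision Form}

In this section we construct an operator $\T$ acting on the energy variable, with $\br{v,\T\psi}=\br{xv,\psi}$, and we bound $D[\T\psi]$ by $D[\psi]$.

\subsection{Langevin Function on the Strip}

The function $\Lambda$ is odd, real on $\R$, holomorphic near $\mathbb S$ and bounded on $\mathbb S$. The quotient $\Lambda(z)/z$ is also holomorphic and bounded there.

\begin{lemma}\label{lem:strip}
For all $z\in\mathbb S$,
\begin{align}
|\Lambda(z)|^2+\frac{\pi^2}3\Big|\frac{\Lambda(z)}z\Big|^2&\le1,\label{s1}\\
\big|i\pi\Lambda(z)\pm\beta\big|^2&\le\pi^2+\beta^2.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
The left-hand sides are bounded, continuous and subharmonic. By the Phragm\'en--Lindel\"of principle and symmetry, it suffices to take $z=t+i\pi/2$ with $t\ge0$. Put
\[
a:=\frac{\pi^2}4\in\Big(\frac73,\frac52\Big),\qquad y:=\tanh t=\coth z,\qquad r:=|z|^2=t^2+a.
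\]
Then $\operatorname{Im}\Lambda=\pi/(2r)$ and $|\Lambda|^2=1-q/r$, where
\[
q:=r-|zy-1|^2=(t^2+a)(1-y^2)+2ty-1.
\]

\medskip\noindent\underline{Lower Bound for $q$.}
We use a hyperbolic inequality of Wilker type (see \cite{NS}), which follows from the Taylor series:
\[
\big(t^2(1-y^2)+ty-2y^2\big)\cosh^2t=t^2+\frac t2\sinh2t-\cosh2t+1=\sum_{n\ge3}\Big(\frac n2-1\Big)\frac{(2t)^{2n}}{(2n)!}\ge0.
\]
Together with $y\le t$ and $a>2$, this gives
\[
q\ge a-1+ty-(a-2)y^2\ge\beta+(3-a)ty.
\]
Since $\sinh t\ge t$, we have $y\ge t/\sqrt{1+t^2}$. Also $4\sqrt{1+t^2}\le t^2+5$ and $3-a>\frac12$. Hence
\begin{equation}\label{q}
q\ge\beta+\frac{2t^2}{t^2+5}.
\end{equation}

\medskip\noindent\underline{Proof of \eqref{s1}.}
With $b:=\pi^2/3=4a/3$, the claim reads $(1-q/r)(1+b/r)\le1$. This is equivalent to
\[
q\ge\frac{br}{r+b}=\frac{4a}7+\frac{16a}{21}\cdot\frac{t^2}{t^2+7a/3}.
\]
It follows from \eqref{q}, because $4a/7\le a-1=\beta$, $16a/21<2$ and $7a/3>5$.

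\medskip\noindent\underline{Proof of \eqref{s2}.}
Since $q\ge\beta$,
\[
|i\pi\Lambda\pm\beta|^2-\beta^2\le\pi^2|\Lambda|^2+2\pi\beta|\operatorname{Im}\Lambda|=\pi^2\Big(1-\frac{q-\beta}r\Big)\le\pi^2.\qedhere
\]
\end{proof}

\subsection{Map from Heat to Charge}

For $g\in Y$, the function $t\mapsto\widehat g(t\mp i\pi/2)$ is the Fourier transform of $e^{\pm x/2}g\in L^2(\R)$. By \eqref{w} and Plancherel's theorem,
\begin{equation}\label{three}
\|g\|_Y^2=\int_\Gamma|\widehat g|^2,\qquad\text{where}\quad
\int_\Gamma F:=\frac1{2\pi^2}\int_\R\Big(2F(t)+F\big(t+\tfrac{i\pi}2\big)+F\big(t-\tfrac{i\pi}2\big)\Big)\ud t.
\end{equation}
We recall the Paley--Wiener theorem for a strip \cite[Chapter I]{PW}. A function $g\in L^2(\R)$ satisfies $e^{|x|/2}g\in L^2(\R)$ if and only if $\widehat g$ extends holomorphically to the interior of $\mathbb S$ with uniformly bounded $L^2$ norms on horizontal lines. In that case the boundary values are those used in \eqref{three}. Therefore
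\begin{equation}\label{A}
\widehat{Ag}(z):=i\pi\Lambda(z)\,\widehat g(z)
\end{equation}
defines a bounded operator $A$ on $Y$. It preserves real functions because $\Lambda$ is odd and real on $\R$. Let $\T:X\to X$ be its transpose:
\[
\int_\R(\T\eta)\,g\ud x=\int_\R\eta\,Ag\ud x\qquad\text{for all }\eta\in X,\ g\in Y.
\]

\begin{lemma}\label{lem:T}
The operator $\T$ commutes with translations, and $\T1=0$. For every $\eta\in X$,
\begin{align}
\E_0[\T\eta]&=\E_0[x\eta],\label{t0}\\
\E_0\big[(\T\eta)^2\big]+\big(\E_0[\T\eta]\big)^2&\le\pi^2\,\E_0[\eta^2],\label{t1}\\
\E_0\big[(\T\eta\pm\beta\eta)^2\big]&\le(\pi^2+\beta^2)\,\E_0[\eta^2].\label{t2}
\end{align}
\end{lemma}

\begin{proof}
The multiplier $A$ commutes with translations, and so does $\T$. Since $\Lambda(0)=0$, we have $\int Ag=0$ for all $g$, which means $\T1=0$. By \eqref{FT},
\begin{equation}\label{xw}
\widehat{xw}=-i\pi\,\widehat w{}'=i\pi\Lambda\,\widehat w.
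\end{equation}
Thus $Aw=xw$, which gives \eqref{t0}. By \eqref{s2} and \eqref{three}, the operators $A\pm\beta$ have norm at most $(\pi^2+\beta^2)^{1/2}$ on $Y$. Transposing gives \eqref{t2}.

It remains to prove \eqref{t1}. Let $g\in Y$, $c\in\R$ and $b=\pi^2/3$. By the Cauchy--Schwarz inequality and \eqref{s1}, almost everywhere on the three lines in \eqref{three},
\[
|\Lambda|^2|\widehat g+c\widehat w|^2\le\Big(|\Lambda|^2+b\Big|\frac\Lambda z\Big|^2\Big)\Big(|\widehat g|^2+\frac{c^2}b|z\widehat w|^2\Big)\le|\widehat g|^2+\frac{c^2}b|z\widehat w|^2.
\]
We have $w'=-w\tanh(x/2)$, and $\tanh(x/2)$ is uniformly distributed on $[-1,1]$ under $w$. Hence
\[
\int_\Gamma|z\widehat w|^2=\pi^2\|w'\|_Y^2=\pi^2\,\E_0\big[\tanh^2(x/2)\big]=b.
\]
Integrating the pointwise bound, we obtain
\begin{equation}\label{dual}
\|A(g+cw)\|_Y^2\le\pi^2\big(\|g\|_Y^2+c^2\big).
\end{equation}
Now choose $g=w\,\T\eta$ and $c=\E_0[\T\eta]$. The left-hand side of \eqref{t1} equals $\mathcal N:=\|g\|_Y^2+c^2$, and by \eqref{dual},
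\[
\mathcal N=\int_\R(\T\eta)(g+cw)\ud x=\int_\R\eta\,A(g+cw)\ud x\le\pi\|\eta\|_X\,\mathcal N^{1/2}.\qedhere
\]
\end{proof}

The second term in \eqref{t1} is what allows binary collisions without a loss in the constant. The next lemma shows that the estimates do not depend on the energy transfer.

\begin{lemma}\label{lem:omega}
For every $\omega\in\R$ and $\eta\in X$,
\begin{align}
\E_\omega\big[(\T\eta)^2\big]+\big(\E_\omega[\T\eta]\big)^2&\le\pi^2\Var_\omega[\eta],\label{o1}\\
\big(\E_\omega[\T\eta]\big)^2&\le\frac{\pi^2}3\Var_\omega[\eta],\label{o2}\\
\E_\omega\big[(\T\eta\pm\beta\eta)^2\big]&\le(\pi^2+\beta^2)\,\E_\omega[\eta^2].\label{o3}
\end{align}
\end{lemma}

\begin{proof}
Write $\eta_s:=\eta(\cdot-s\omega)$. By \eqref{pauli}, $\E_\omega[\eta]=\int_0^1\E_0[\eta_s]\ud s$. Moreover $(\T\eta)_s=\T\eta_s$. Applying \eqref{t2} to $\eta_s$ and integrating in $s$ gives \eqref{o3}.

For the other two bounds we may assume $\E_\omega[\eta]=0$, because $\T1=0$. Jensen's inequality gives
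\[
\big(\E_\omega[\T\eta]\big)^2\le\int_0^1\big(\E_0[\T\eta_s]\big)^2\ud s.
\]
So \eqref{o1} follows by integrating \eqref{t1} for $\eta_s$. By \eqref{t0}, $(\E_0[\T\eta_s])^2\le\frac{\pi^2}3\E_0[\eta_s^2]$, and this gives \eqref{o2}.
\end{proof}

\subsection{Estimate of the Collision Form}

From now on $\T$ acts on $\mathcal H=L^2(\Sigma;X)$ in the variable $x$. Set $C_1:=\pi^2$ and $C_m:=(m+1)\pi^2/3$ for $m\ge2$, so that $C_1=C_2=\pi^2$.

\begin{lemma}\label{lem:D}
For every model of order $M$ and every $\psi\in\mathcal H$,
\begin{equation}\label{DT}
D[\T\psi]\le C_M\,D[\psi].
\end{equation}
If $M=1$, then also
\begin{equation}\label{DT2}
D[\T\psi\pm\beta\psi]\le(\pi^2+\beta^2)\,D[\psi].
\end{equation}
\end{lemma}

\begin{proof}
Fix a collision $(k,k',\omega)$ of order $m$. For $\nu_m$-almost every such collision, the functions
\[
\eta_i(x):=\psi(k_i',x+\omega_i)-\psi(k_i,x),\qquad i=1,\dots,m,
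\]
belong to $X$. Since $\T$ commutes with translations, the corresponding functions for $\T\psi$ are $\T\eta_i$.

The variables $x_1,\dots,x_m$ in \eqref{D} are independent, with densities $w_{\omega_i}$. The inner integral of \eqref{D} for $\psi$ is therefore
\begin{equation}\label{var}
\sum_i\Var_{\omega_i}[\eta_i]+\Big(\sum_i\E_{\omega_i}[\eta_i]\Big)^2\ \ge\ \sum_i\Var_{\omega_i}[\eta_i].
\end{equation}
For $\T\psi$ it is
\[
\sum_i\Var_{\omega_i}[\T\eta_i]+\Big(\sum_i\E_{\omega_i}[\T\eta_i]\Big)^2
\le\sum_i\Big\{\E_{\omega_i}\big[(\T\eta_i)^2\big]+(m-1)\big(\E_{\omega_i}[\T\eta_i]\big)^2\Big\},
\]
by the Cauchy--Schwarz inequality. For $m\le2$, the $i$-th term is at most $\pi^2\Var_{\omega_i}[\eta_i]$ by \eqref{o1}. For $m\ge3$, it is at most $\big(\pi^2+(m-2)\frac{\pi^2}3\big)\Var_{\omega_i}[\eta_i]$ by \eqref{o1} and \eqref{o2}. In both cases the constant is $C_m\le C_M$. Comparing with \eqref{var} and integrating against $\nu_m$ proves \eqref{DT}. For $M=1$, \eqref{DT2} follows by integrating \eqref{o3} against $\nu_1$.
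\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Since $v$ does not depend on $x$, \eqref{t0} gives $\br{v,\T\psi}=\br{xv,\psi}$. For $\psi\in\mathcal H$, use $\phi=\T\psi/C_M$ as a trial function for $K_0$. By \eqref{DT},
\[
K_0\ge\frac2{C_M}\br{xv,\psi}-\frac1{C_M^2}D[\T\psi]\ge\frac1{C_M}\big(2\br{xv,\psi}-D[\psi]\big).
\]
The supremum over $\psi$ gives $K_2\le C_MK_0$.
\end{proof}

\begin{proof}[Proof of \eqref{range}]
We have $\br{v,(\T\pm\beta)\psi}=\br{(x\pm\beta)v,\psi}$. The same argument, with \eqref{DT2} in place of \eqref{DT}, gives
\[
K_2\pm2\beta K_1+\beta^2K_0=Q[(x\pm\beta)v]\le(\pi^2+\beta^2)K_0.
\]
Hence
\begin{equation}\label{lin}
K_2+2\beta|K_1|\le\pi^2K_0.
\end{equation}
By \eqref{SL}, this says
\[
L\le\pi^2-\Big(\frac{\pi^2}2-2\Big)|S|-S^2=\big(2-|S|\big)\Big(\frac{\pi^2}2+|S|\Big).
\]
Since $L\ge0$, it follows that $|S|\le2$.
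\end{proof}

\section{Construction of Extremal Models}

In this section we prove the converse part of Theorem \ref{thm:range}, and then Theorem \ref{thm:two}. In each model one collision mechanism is much faster than the others, and confines the solution to its null space.

\subsection{Symmetric Models and Fast Collisions}

Let $\Sigma=\{+,-\}\times I$, where $I$ is an interval with Lebesgue measure or a single point of mass one. Give each sign the weight $\frac12$, and let $v(\pm,\theta)=\pm v(\theta)$. All collision measures below are invariant under the reversal of all signs. Then $D$ is the sum of its values on the odd and even parts of $\phi$, and only the odd part pairs with $v$ and $xv$. So in \eqref{Q} we may take
\[
\phi(\pm,\theta,x)=\pm u(\theta,x),\qquad u\in\mathcal H_I:=L^2(I\times\R;\,w\ud\theta\ud x).
\]
Impurity scattering from $(\pm,\theta)$ to $(\mp,\theta)$, at a suitable rate, contributes $\iint\gamma(\theta)u^2w\ud\theta\ud x$ for any prescribed bounded $\gamma>0$. By Fatou's lemma, every form \eqref{D} is lower semicontinuous.

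The following is a case of monotone convergence for quadratic forms \cite{Sim}.

\begin{lemma}\label{lem:fast}
Let $D_0,D_1:\mathcal H_I\to[0,\infty]$ be lower semicontinuous quadratic forms, with $D_0[u]\ge c\|u\|^2$ for some $c>0$. Then for every $h\in\mathcal H_I$,
\[
\lim_{\lambda\to\infty}\ \sup_u\big\{2\br{h,u}-D_0[u]-\lambda D_1[u]\big\}=\sup_{D_1[u]=0}\big\{2\br{h,u}-D_0[u]\big\}.
\]
\end{lemma}

\begin{proof}
The supremum on the left is nonnegative, nonincreasing in $\lambda$, and at least the right-hand side. Choose $u_\lambda$ attaining it up to $1/\lambda$. Then $\|u_\lambda\|$ and $\lambda D_1[u_\lambda]$ are bounded, and a subsequence converges weakly to some $u$. Both forms are convex, hence weakly lower semicontinuous. Therefore $D_1[u]=0$, and the limit is at most $2\br{h,u}-D_0[u]$.
\end{proof}

Thus the coefficients of $D=D_0+\lambda D_1$ converge as $\lambda\to\infty$. We denote their limits by $K_0^\infty$, $K_1^\infty$ and $K_2^\infty$.

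\subsection{Construction of the Range - Stage I}

Let $\mathcal P\subset\R^2$ be the set of pairs $(K_1/K_0,K_2/K_0)$ of all models of order $1$ with finite $\nu_1$, bounded energy transfers and $0<K_0<\infty$.

\begin{lemma}\label{lem:ladder}
Let $z$ be an interior point of $\mathbb S$ and $\zeta:=i\pi\Lambda(z)$. Then $(\operatorname{Re}\zeta,|\zeta|^2)$ belongs to the closure of $\mathcal P$.
\end{lemma}

\begin{proof}
Write $iz/\pi=\alpha-i\xi$, with $|\alpha|<\frac12$ and $\xi\in\R$. For large $n$, take
\[
I=[0,n],\qquad v(\theta)=e^{-\alpha\theta}\cos(\xi\theta),\qquad \gamma(\theta)=e^{-2\alpha\theta}.
\]
Let $D_0$ be the impurity form. The fast collisions move $(\pm,\theta)$ to $(\pm,\theta')$ with energy transfer $\theta-\theta'$:
\[
D_1[u]:=\int_I\int_I\int_\R\big(u(\theta',x+\theta-\theta')-u(\theta,x)\big)^2w_{\theta-\theta'}(x)\ud x\ud\theta\ud\theta'.
\]
For each $\lambda$, the form $D_0+\lambda D_1$ gives a point of $\mathcal P$.

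\medskip\noindent\underline{Limit $\lambda\to\infty$.}
We have $D_1[u]=0$ if and only if $u(\theta,x)=F(x+\theta)$ for some function $F$. For such $u$ and $j=0,1$,
\[
\br{x^jv,u}=\int_\R Fg_j\ud y,\qquad D_0[u]=\int_\R F^2W\ud y,
\]
where
\[
g_j(y):=\int_Iv(\theta)(y-\theta)^jw(y-\theta)\ud\theta,\qquad W(y):=\int_I\gamma(\theta)w(y-\theta)\ud\theta.
\]
Maximizing over $F\in L^2(W\ud y)$ in Lemma \ref{lem:fast}, we find
\[
K^\infty_{j+l}=\int_\R\frac{g_jg_l}W\ud y,\qquad j,l\in\{0,1\}.
\]

\medskip\noindent\underline{Limit $n\to\infty$.}
The substitution $x=y-\theta$ gives
\[
g_j(y)=e^{-\alpha y}\operatorname{Re}\Big(e^{i\xi y}\int_{y-n}^yx^je^{(\alpha-i\xi)x}w(x)\ud x\Big),\qquad
W(y)=e^{-2\alpha y}\int_{y-n}^ye^{2\alpha x}w(x)\ud x.
\]
On $J:=[\sqrt n,\,n-\sqrt n]$, these integrals converge uniformly to $c_j:=\widehat{x^jw}(z)$ and to $c:=\E_0[e^{2\alpha x}]\in(0,\infty)$.

Outside $J$ we use $v^2\le\gamma$. The Cauchy--Schwarz inequality gives $g_j^2/W\le\int_I(y-\theta)^{2j}w(y-\theta)\ud\theta$, so
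\[
\int_{\R\setminus J}\frac{g_j^2}W\ud y\le\int_\R x^{2j}\big(2\sqrt n+|x|\big)w(x)\ud x=O(\sqrt n).
\]
Consequently,
\[
\frac{K^\infty_{j+l}}n=\frac1{cn}\int_J\operatorname{Re}(c_je^{i\xi y})\operatorname{Re}(c_le^{i\xi y})\ud y+o(1)\longrightarrow c_*\operatorname{Re}(c_j\overline{c_l}),
\]
where $c_*=1/(2c)$ if $\xi\ne0$, and $c_*=1/c$ if $\xi=0$. Finally $c_0=z/\sinh z\neq0$, and $c_1=\zeta c_0$ by \eqref{xw}. So $(K_1^\infty/K_0^\infty,K_2^\infty/K_0^\infty)$ tends to $(\operatorname{Re}\zeta,|\zeta|^2)$.
\end{proof}

\subsection{Construction of the Range - Stage II}

\begin{proof}[Proof of the converse in Theorem \ref{thm:range}]
In the coordinates $(p_1,p_2)=(-S,L+S^2)$, the region \eqref{range} is
\[
\mathcal R:=\big\{(p_1,p_2):\ p_1^2\le p_2\le\pi^2-2\beta|p_1|\big\}.
\]
It is the convex hull of the point $(0,\pi^2)$ and the arc $\{(p,p^2):|p|\le2\}$.

The set $\mathcal P$ is convex. Indeed, take the disjoint union of two models, with no collisions between them, and multiply their velocities by $s_1$ and $s_2$. The resulting coefficients are $s_1^2K_j^{(1)}+s_2^2K_j^{(2)}$.

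Now apply Lemma \ref{lem:ladder} twice. For real $z\to\infty$, the number $\zeta$ is purely imaginary and $|\zeta|\to\pi$. Hence $(0,\pi^2)\in\overline{\mathcal P}$. For $z=-i\pi\alpha$, we have
\[
\zeta=\frac1\alpha-\pi\cot(\pi\alpha),
\]
which is real, continuous on $(-\frac12,\frac12)$, and tends to $\pm2$ as $\alpha\to\pm\frac12$. Hence the arc lies in $\overline{\mathcal P}$.

It follows that $\mathcal R\subset\overline{\mathcal P}$. A convex subset of $\R^2$ has the same interior as its closure, so $\mathcal P$ contains the interior of $\mathcal R$.
\end{proof}

\subsection{Construction with Two Fermi Points}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $I$ be a point and $v=1$, so that $\mathcal H_I=X$. By \eqref{mom}, all forms below are invariant under $u(x)\mapsto u(-x)$. Hence $K_1=0$ and $L=K_2/K_0$.

\medskip\noindent\underline{Proof of (a).}
Let $D_0[u]=\E_0[u^2]$. The fast collisions reverse the velocity and exchange a fixed energy $\omega>0$:
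\[
D_1[u]:=\E_\omega\big[\big(u(x+\omega)+u(x)\big)^2\big].
\]
The null space consists of the functions with $u(x+\omega)=-u(x)$. Folding the integrals onto $[0,\omega]$, Lemma \ref{lem:fast} gives
\[
K^\infty_{2j}=\int_0^\omega\frac{G_j^2}G\ud x,\qquad
G_j(x):=\sum_{n\in\mathbb Z}(-1)^n(x+n\omega)^jw(x+n\omega),\qquad G(x):=\sum_{n\in\mathbb Z}w(x+n\omega).
\]
With $z_l:=l\pi^2/\omega$, the Poisson summation formula reads
\[
\omega G_j(x)=\sum_{l\text{ odd}}\widehat{x^jw}(z_l)e^{-il\pi x/\omega},\qquad
\omega G(x)=\sum_{l\text{ even}}\widehat w(z_l)e^{-il\pi x/\omega}.
\]
As $\omega\to0$, we have $\omega G\to1$ uniformly. By Parseval's identity and \eqref{xw},
\[
\frac{K_2^\infty}{K_0^\infty}=\big(1+o(1)\big)\,\pi^2\,\frac{\sum_{l\text{ odd}}\Lambda(z_l)^2\,\widehat w(z_l)^2}{\sum_{l\text{ odd}}\widehat w(z_l)^2}\longrightarrow\pi^2,
\]
because $|z_l|\ge\pi^2/\omega$ for odd $l$, and $\Lambda(t)^2\to1$ as $|t|\to\infty$. It suffices to take $\omega$ small and then $\lambda$ large.

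\medskip\noindent\underline{Proof of (b).}
By \eqref{pauli}, an energy-independent transition probability gives the energy transfer a density proportional to
\[
\rho(\omega):=\frac3{2\pi^2}\,\frac{\omega^2}{4\sinh^2(\omega/2)},\qquad \int_\R\rho\ud\omega=1,\qquad\int_\R\omega^2\rho\ud\omega=\frac{4\pi^2}5.
\]
Let $\E$ refer to the density $\rho(\omega)w_\omega(x_1)w_{-\omega}(x_2)$. Normal collisions $(\pm,\pm)\to(\pm,\pm)$ and umklapp collisions $(\pm,\pm)\to(\mp,\mp)$ give, respectively,
\begin{align*}
D_1[u]&:=\E\big[\big(u(x_1+\omega)+u(x_2-\omega)-u(x_1)-u(x_2)\big)^2\big],\\
D_*[u]&:=\E\big[\big(u(x_1+\omega)+u(x_2-\omega)+u(x_1)+u(x_2)\big)^2\big].
\end{align*}
Take $D_0=D_*+\delta\,\E_0[u^2]$ with $\delta>0$.

The null space of $D_1$ consists of the affine functions. Indeed, the equation $u(x_1+\omega)+u(x_2-\omega)=u(x_1)+u(x_2)$ is preserved by mollification. For a smooth solution, differentiation at $\omega=0$ gives $u'(x_1)=u'(x_2)$.

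For $u=c_0+c_1x$, we have $\E_0[u]=c_0$ and $\E_0[xu]=L_0c_1$. By \eqref{mom}, $x_1+x_2$ has mean zero and variance $2(\frac{\pi^2}3+\frac{\pi^2}{15})=\frac{4\pi^2}5$. Therefore
\[
D_*[u]=16c_0^2+\frac{16\pi^2}5c_1^2.
\]
Letting $\lambda\to\infty$ and then $\delta\to0$, we get $K_0\to\frac1{16}$ and $K_2\to\frac5{16\pi^2}L_0^2$. Hence $L\to\frac53L_0$.

\medskip\noindent\underline{Proof of (c).}
Keep $D_1$ from (b). Replace $D_*$ by the collision that reverses $M$ electrons of the same sign with all $\omega_i=0$:
\[
D_*[u]:=\int_{\R^M}\Big(2\sum_{i=1}^Mu(x_i)\Big)^2\prod_{i=1}^Mw(x_i)\ud x_i.
\]
On affine functions, $D_*[u]=4M^2c_0^2+4ML_0c_1^2$. The same limits give $K_0\to1/(4M^2)$ and $K_2\to L_0/(4M)$. Hence $L\to ML_0$.
\end{proof}

\section{Scope of the Bounds}

We end with two direct extensions and with the limits of the results.

\begin{remark}
Theorem \ref{thm:bound} holds for the velocity in every direction. For $M\le2$ it therefore gives the matrix inequality $\kappa\le3L_0(k_B/e)^2T\sigma$ in any crystal with finite conductivity tensor $\sigma$.
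\end{remark}

\begin{remark}
Theorem \ref{thm:bound} remains true when the bosons are dragged out of equilibrium, provided that $K_2$ refers to the electronic heat current. The coupled form $D[\psi,\chi]$ is obtained by subtracting the boson deviation $\chi$ inside the square in \eqref{D} and adding nonnegative terms in $\chi$ alone. For each collision, $\chi$ does not depend on the $x_i$. So $D[\psi,\chi]$ still dominates the integrated variances on the right of \eqref{var}, and the proof of Lemma \ref{lem:D} gives $D[\T\psi,0]\le C_MD[\psi,\chi]$. Heat carried by the bosons themselves is not bounded.
\end{remark}

\begin{remark}
All results concern the form \eqref{D} in zero magnetic field. They do not cover band structures or transition probabilities that vary with the absolute energy on the scale $k_BT$. The extremal models require a large separation of collision rates, and we do not claim that real metals come close to the bounds. For $M\ge2$ we have not determined the full range of $(S,L)$. For $M\ge3$ we have shown only that the supremum of $L/L_0$ lies between $M$ and $M+1$.
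\end{remark}

\end{document}
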